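\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cost}{cost}

\title{The length of Lagrangian cobordisms and the stretch of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sabloff and Traynor asked for the shortest length of a Lagrangian cobordism between two given Legendrians. We answer this question for all links of unit cotangent circles over finite subsets of the plane. Every cobordism between such links determines a braid, and the infimal length of the cobordisms with a given braid is an explicit function of the lengths of finitely many taut strings. For an iterated Legendrian loop, the length grows at a rate equal to the topological entropy of the braid.
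\end{abstract}

\tableofcontents

\section{Introduction and a sample result}

A Lagrangian cobordism in the symplectization $\R\times Y$ of a contact manifold is cylindrical outside some region $[s_-,s_+]\times Y$. Its \emph{length} is the infimum of the possible values of $s_+-s_-$. Sabloff and Traynor \cite{ST} introduced this quantity and posed the problem of finding the shortest length of all cobordisms between two given Legendrians. They also considered the same problem in the isotopy class of the cobordism traced by a Legendrian loop.

We solve both problems for the following family. Let $Y$ be the unit cotangent bundle of the Euclidean plane, which is strictly contactomorphic to $J^1S^1$. For a finite set $P\subset\R^2$, let $\Lambda(P)\subset Y$ be the Legendrian link formed by the circles over the points of $P$. A braid $\beta$ from $P_-$ to $P_+$ is a Legendrian isotopy from $\Lambda(P_-)$ to $\Lambda(P_+)$. Write $\ell(\beta)$ for the infimal length in the isotopy class of its trace.

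The answer is described by strings. Join two points of $P_+$ by a straight string that meets no other point of $P_+$. Run the braid backwards to $P_-$, letting the points drag the string along, and pull the string taut. The largest ratio of the new length to the old one is the \emph{stretch} $\Str(\beta)$. We prove that
\[
\ell(\beta)=\log^+\Str(\beta),\qquad \log^+:=\max(\log,0),
\]
and that no Lagrangian cobordism from $\Lambda(P_-)$ to $\Lambda(P_+)$ is shorter than the least of these numbers. For three points this gives the following statement.

\begin{thm}\label{thm-sample}
A. Let $P_-$ be the vertex set of a triangle with sides $4,6,9$, and let $P_+$ be its mirror image. The infimum of the lengths of all Lagrangian cobordisms from $\Lambda(P_-)$ to $\Lambda(P_+)$ equals $\log(10/9)$.

\smallskip\noindent
B. Let $P$ consist of three points, and let $\sigma_1,\sigma_2$ be standard generators of the braid group based at $P$. As $k\to\infty$,
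\[
\ell\big((\sigma_1\sigma_2^{-1})^k\big)=k\log\frac{3+\sqrt5}{2}+o(k),\qquad
\ell(\sigma_1^k)=\log k+O(1).
\]
\end{thm}

The proof is in Section~\ref{sec-appl-proofs}. The two links in part A have the same Reeb chord lengths; indeed, a strict contactomorphism exchanges them. For two points, by contrast, the chord lengths determine the answer.

\begin{exam}
Let $P_\pm$ consist of two points at distance $r_\pm$. The link $\Lambda(P_\pm)$ has two Reeb chords, both of length $r_\pm$. There is no third point to bend the string, so every braid has stretch $r_-/r_+$. Moving the points apart is free, and bringing them together costs $\log(r_-/r_+)$.
\end{exam}

The closest earlier work is \cite{ST}. There, filtered Legendrian contact homology is used to find the sharp lengths for dilations of the unknot and for vertical shifts of the components of its parallel copies. For K\'alm\'an's loop of trefoils, \cite[Prop.~6.5]{ST} gives a lower bound in terms of the ratio of two chord lengths of the base Legendrian. Li \cite{Li} recovered the results on unknots and Hopf links by sheaf methods. Dimitroglou Rizell and Sullivan \cite[App.~B]{DRS} bounded the lengths of traces from above in terms of conformal factors. As far as we know, a sharp value has not been obtained before for a loop whose cobordisms cannot be made short, nor has the growth of the length under iteration been determined.

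The two halves of our proof are independent. For the lower bound, a theorem of C\^ot\'e and Dimitroglou Rizell \cite{CDR} identifies the complement of a cobordism with the cotangent bundle of a punctured plane. On a finite cover we then compare the periods of the Liouville form on two Lagrangians, one below the cobordism and one above it. This follows the idea of the shape invariant of Sikorav and Eliashberg \cite{Sik,El}. For the upper bound we construct motions of points along which the mutual distances almost never decrease. The key step adapts the Maxwell--Cremona argument from the solution of the carpenter's rule problem by Connelly, Demaine and Rote \cite{Carp}.

\section{Preliminaries}

\subsection{Lagrangian cobordisms}

Write $Y=\{(q,u)\in\R^2\times\R^2:|u|=1\}$, with the contact form $u\cdot dq$. For $u=(\cos\theta,\sin\theta)$, the coordinates $z=q\cdot u$ and $y=q\cdot\partial_\theta u$ turn this form into the standard form $dz-y\,d\theta$ on $J^1S^1$. Setting $p=e^su$ identifies the symplectization with $(T^*\R^2\setminus Z,\lambda)$, where $Z$ is the zero section and $\lambda=p\cdot dq$.

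As in \cite{ST}, a \emph{Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$} is an embedded orientable exact Lagrangian $L\subset\R\times Y$ with the following properties, for some $s_-\le s_+$. It is compact over $[s_-,s_+]$. It is the cylinder over $\Lambda_-$ for $s\le s_-$ and over $\Lambda_+$ for $s\ge s_+$. A primitive of $\lambda|_L$ is constant on each of these two ends.

Throughout, $P_-$ and $P_+$ are sets of $n\ge2$ points.

\subsection{Braids and their traces}

A \emph{braid from $P_-$ to $P$} is a homotopy class of paths from $P_-$ to $P$ in the space of $n$-point subsets of $\R^2$. Running the path backwards and extending it to an ambient isotopy gives a compactly supported diffeomorphism
\[
h:(\R^2,P)\to(\R^2,P_-).
\]
Braids correspond bijectively to isotopy classes of such maps \cite{FM}.

The braids starting at $P_-$ form the universal cover $\cT$ of the configuration space. Let $\tau_-\in\cT$ be the constant braid. We label the points of $P_-$ as $x_1^-,\dots,x_n^-$ and carry the labels along each braid.

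The \emph{cost} of a piecewise smooth path $(x_1(t),\dots,x_n(t))$ is
\[
\int\max\Big\{0,\ \max_{i\ne j}\Big(-\frac{d}{dt}\log|x_i-x_j|\Big)\Big\}\,dt.
\]
Let $\cost(\tau,\tau')$ be the infimal cost of a path in $\cT$ from $\tau$ to $\tau'$. This function is continuous and satisfies the triangle inequality. Rigid motions cost nothing, and shrinking by a factor $K\ge1$ costs $\log K$.

Call a smooth path $x_i(s)$, $s\in\R$, \emph{admissible} if it is constant for $|s|$ large and $\frac{d}{ds}\log|x_i-x_j|>-1$ for all $i\ne j$. Its \emph{trace} is
\begin{equation}\label{eq-trace}
\big\{\big(x_i(s)+(x_i'(s)\cdot u)u,\ e^su\big):\ s\in\R,\ |u|=1,\ 1\le i\le n\big\}.
\end{equation}
This is the construction of \cite[Sec.~3]{ST} in our coordinates. The $i$-th component is the graph $q=\nabla F_i(p)$ of $F_i(p)=x_i(\log|p|)\cdot p$. It is therefore an exact Lagrangian cylinder, with primitive $p\cdot q-F_i=e^sx_i'\cdot u$, which vanishes at both ends.

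The components are disjoint. Indeed, put $\Delta=x_i-x_j$. For $t\in[0,1]$,
\begin{equation}\label{eq-disjoint}
\Delta+t(\Delta'\cdot u)u\neq0,
\end{equation}
since equality would force $u=\pm\Delta/|\Delta|$ and $|\Delta|+t|\Delta|'=0$, contradicting admissibility.

Homotopic admissible paths become homotopic through admissible paths once they are slowed down. So a braid $\beta\in\cT$ determines a class $[L_\beta]$ of cobordisms up to compactly supported Lagrangian isotopy. By definition, $\ell(\beta)$ is the infimal length in this class. A path of cost $c$ can be reparametrized to be admissible and constant outside an interval of length arbitrarily close to $c$. Hence
\begin{equation}\label{eq-cost}
\ell(\beta)\le\cost(\tau_-,\beta).
\end{equation}

\subsection{Taut strings and the stretch}

Let $X(P)$ be the metric completion of the universal cover of $\R^2\setminus P$. It is flat away from the added points, which are cone points of infinite angle. By the Cartan--Hadamard theorem it is a CAT(0) space; we refer to \cite{BH} for these spaces. The directions at a cone point $v$ are parametrized by $\R$, and the angle between $\varphi$ and $\varphi'$ is $\min(\pi,|\varphi-\varphi'|)$. The stabilizer of $v$ in the deck group is generated by a positive meridian $m_v$, which translates the directions by $2\pi$.

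An \emph{edge} of $P$ is a straight segment joining two points of $P$ with no point of $P$ in its interior. A geodesic between cone points is a concatenation of lifted edges.

Let $V$ be the set of cone points of $X(P_-)$ and $d_-$ the metric on it. Let $\tau\in\cT$ end at $P$. A lift of the associated map $h$ identifies the cone points of $X(P)$ with $V$. The metric of $X(P)$ thus gives a second metric $d_\tau$ on $V$, invariant under the deck group. For fixed $v,w$, the number $d_\tau(v,w)$ is continuous in $\tau$.

\begin{defin}
The \emph{stretch} of $\tau$ is
\[
\Str(\tau):=\max_a\frac{d_-(v,w)}{|a|},
\]
where $a$ runs over the edges of $P$ and $v,w$ are the endpoints of a lift of $a$.
\end{defin}

The numerator is the length of the taut string in the introduction. By the triangle inequality, $\Str(\tau)$ is the least $K$ such that $d_-\le Kd_\tau$ on $V\times V$.

For a loop $\gamma$ in a punctured plane, let $\len(\gamma)$ be the infimal length in its free homotopy class. Let $\gamma_a$ be the boundary of a thin neighborhood of an edge $a$. It represents $m_wm_v$, with $v,w$ as above. In $X(P_-)$, the translates of $[v,w]\cup m_w[w,v]$ by the powers of $m_wm_v$ form a geodesic line, because the two directions at each junction differ by $2\pi$. This line is an axis of $m_wm_v$. Therefore
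\begin{equation}\label{eq-loop}
\len(h\gamma_a)=2d_-(v,w),\qquad \len(\gamma_a)=2|a|.
\end{equation}

\subsection{Three known results}

\begin{thm}[{C\^ot\'e--Dimitroglou Rizell \cite[Thm.~1.1]{CDR}}]\label{thm-CDR}
Let $\Sigma$ be a connected open orientable surface of finite type. A Lagrangian in $T^*\Sigma$ which is diffeomorphic to $\R^2$ and agrees with a cotangent fiber outside a compact set is carried to that fiber by a compactly supported Hamiltonian isotopy.
\end{thm}

\begin{thm}[{M.~Hall; see Scott \cite{Sc}}]\label{thm-Hall}
Let $S$ be a connected surface with finitely generated free fundamental group. Let $A\to S$ be a connected covering with $\pi_1(A)$ finitely generated, and let $C\subset A$ be compact. There is an intermediate covering $A\to S'\to S$, finite over $S$, such that $C\to S'$ is injective.
\end{thm}

\begin{thm}\label{thm-conormal}
Let $\Sigma$ be a closed connected manifold. A closed connected exact Lagrangian $G\subset T^*\Sigma$ meets the conormal bundle $\nu^*N$ of every nonempty closed submanifold $N\subset\Sigma$.
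\end{thm}

The last statement is a standard consequence of Guillermou's quantization theorem \cite[Parts 12--13]{Gu}. That theorem gives a complex of sheaves $\mathcal F$ of $\mathbb Z/2$-vector spaces on $\Sigma\times\R$ which is zero for $t\ll0$ and is the constant sheaf for $t\gg0$, and whose microsupport away from the zero section lies in the cone over a Legendrian lift of $G$. If $G\cap\nu^*N=\emptyset$, the microsupport estimates for restriction and proper direct image show that the direct image of $\mathcal F|_{N\times\R}$ to $\R$ is constant. But its stalks are $0$ for $t\ll0$ and $H^*(N;\mathbb Z/2)$ for $t\gg0$.

\section{Main results and applications}

\subsection{The length formula}

\begin{thm}\label{thm-lower}
Every Lagrangian cobordism $L$ from $\Lambda(P_-)$ to $\Lambda(P_+)$ is a union of $n$ cylinders and determines a braid $\beta(L)$ from $P_-$ to $P_+$. If $L\in[L_\beta]$, then $\beta(L)=\beta$. The length of $L$ is at least $\log^+\Str(\beta(L))$.
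\end{thm}

\begin{thm}\label{thm-formula}
For every braid $\beta$ from $P_-$ to $P_+$,
\[
\ell(\beta)=\log^+\Str(\beta).
\]
\end{thm}

\begin{cor}\label{cor-all}
The infimum of the lengths of all Lagrangian cobordisms from $\Lambda(P_-)$ to $\Lambda(P_+)$ equals $\min_\beta\log^+\Str(\beta)$, where $\beta$ runs over the braids from $P_-$ to $P_+$.
\end{cor}

\begin{proof}
Combine the two theorems. The minimum exists because the values of $d_-$ are sums of edge lengths of $P_-$, so that only finitely many of them lie below any given bound.
\end{proof}

\subsection{Application: iterated Legendrian loops}

Let $P_-=P_+=P$ and $n\ge3$. A braid $\beta$ then defines a mapping class of the sphere punctured at $P\cup\{\infty\}$. Its \emph{entropy} $h_{\rm top}(\beta)$ is the logarithm of the largest dilatation of a pseudo-Anosov piece in the Nielsen--Thurston decomposition. It is zero if there is no such piece.

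\begin{thm}\label{thm-loops}
A. $\lim_{k\to\infty}\ell(\beta^k)/k=h_{\rm top}(\beta)$.

\smallskip\noindent
B. Suppose that $h_{\rm top}(\beta)=0$. If the mapping class has finite order, then $\ell(\beta^k)$ is bounded. Otherwise $\ell(\beta^k)=\log k+O(1)$.

\smallskip\noindent
C. Consider any loop of Legendrian links in $Y$ that is freely homotopic to the loop defined by $\beta$. Every cobordism in the isotopy class of its trace has length at least $h_{\rm top}(\beta)$.
\end{thm}

In part C the base link is arbitrary and need not consist of cotangent circles. So, unlike the bound of \cite[Prop.~6.5]{ST}, this one does not depend on the base point of the loop.

\subsection{Further comments}

\begin{rem}
Our formula is specific to the links $\Lambda(P)$. We do not answer the question of Sabloff and Traynor for arbitrary Legendrians. We also do not prove, or need, that every $L$ is isotopic to the trace of $\beta(L)$.
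\end{rem}

\begin{rem}
Theorem~\ref{thm-formula} resembles Thurston's theorem \cite{Th} that the least Lipschitz constant between marked hyperbolic surfaces is the supremum of the ratios of lengths of closed geodesics. Dynnikov and Wiest \cite{DW} studied the related logarithmic complexity of braids. The action of braids on arcs between marked points is also the basis of Ng's braid invariants from contact homology \cite{Ng}.
\end{rem}

\section{The lower bound}

Let $L$ be a cobordism from $\Lambda(P_-)$ to $\Lambda(P_+)$. After a translation in $s$, it is cylindrical outside $\{1\le|p|\le K\}$ for some $K\ge1$. We have to define $\beta(L)$ and prove that $\Str(\beta(L))\le K$.

\subsection{The braid of a cobordism}

The closure $\hL$ of $L$ in $T^*\R^2$ is a smooth exact Lagrangian. It is the union of the fibers over $P_-$ in $\{|p|\le1\}$, and of the fibers over $P_+$ in $\{|p|\ge K\}$.

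\begin{lem}
$\hL$ consists of $n$ planes, each meeting $Z$ once.
\end{lem}

\begin{proof}
Choose $\xi\in\R^2$ not parallel to any edge of $P_+$, and translate $\hL$ by $t\xi$ in the $q$-direction. For all $t>0$ the translate is disjoint from $\hL$ in $\{|p|\ge K\}$, and for large $t$ it is disjoint from all of $\hL$. So the intersection number of the two surfaces is zero.

For small $t$ this number is, up to sign, the total index of the $1$-form $\xi\cdot dp$ on $\hL$. This form is constant and nonzero on each of the $n$ planar ends, so its total index is $\chi(\hL)-n$. Thus $\chi(\hL)=n$. By Gromov's theorem \cite{Gr}, $\hL$ has no closed component. It has $n$ ends, so it consists of $n$ planes. Each of them projects to the $p$-plane with degree $\pm1$ and hence meets $Z$. Finally, $\hL\cap Z$ has exactly $n$ points.
\end{proof}

Apply Theorem~\ref{thm-CDR} to these planes one at a time, deleting from the base the points whose planes have already been straightened. We obtain a compactly supported Hamiltonian diffeomorphism $\Psi$ of $T^*\R^2$ which carries $\hL$ to the union of the fibers over $P_+$. It restricts to an exact symplectomorphism
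\[
\Psi:T^*\R^2\setminus\hL\longrightarrow T^*(\R^2\setminus P_+).
\]

Let $g(q)$ be the projection of $\Psi(q,0)$ to the base. The map $g$ is the identity outside a compact set. Each point of $P_+$ has exactly one preimage, which lies in $P_-$, and $g$ is a local diffeomorphism there. So $g:\R^2\setminus P_-\to\R^2\setminus P_+$ is proper of degree one, and $g_*$ is onto on $\pi_1$. Both groups are free of rank $n$, so $g_*$ is an isomorphism. It takes meridians to conjugates of meridians and fixes a large circle. By Artin's theorem \cite[Thm.~1.9]{Bi}, there is a unique braid $\beta(L)$ whose map $h$ induces $g_*^{-1}$.

The isomorphism $g_*$ has a description without $\Psi$. It compares the two maps on $\pi_1$ induced by the sections $q\mapsto(q,0)$ and $q\mapsto(q,p_0)$ of the complement of $\hL$, where $|p_0|$ is large and the base points lie in a distant fiber. Hence $\beta(L)$ is independent of $\Psi$ and invariant under compactly supported isotopies of $L$.

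If $L$ is the trace \eqref{eq-trace}, we can compute $\beta(L)$ over a ray $\{p=ru,\ r\ge0\}$. We find the braid $x_i(s)+(x_i'(s)\cdot u)u$, which is homotopic to $x_i(s)$ by \eqref{eq-disjoint}. So $\beta(L)=\beta$ for all $L\in[L_\beta]$.

\subsection{Closed forms on finite covers}

Fix a closed disc $D$ whose interior contains $P_\pm$, the support of $h$, and the projection of the support of $\Psi$. Put $S_\pm=D\setminus P_\pm$.

\begin{lem}\label{lem-form}
Let $\gamma_0$ be a loop in $S_-$ whose deck transformation translates an axis in $X(P_-)$ by $b>0$. For every $b'\in(0,b)$ there are a connected finite cover $S'_-\to S_-$, a closed lift $\gamma_0'$ of $\gamma_0$, and a closed $1$-form $\eta$ on $S'_-$, vanishing near the punctures, such that
\[
|\eta|<1,\qquad\int_{\gamma_0'}\eta=b'.
\]
\end{lem}

\begin{proof}
Identify the axis with $\R$, and let $\rho:X(P_-)\to\R$ be the nearest point projection. Call $t\in\R$ \emph{good} if it is not a cone point and the Euclidean line through its image, perpendicular to the axis, misses $P_-$. All but finitely many $t$ in each period are good. For good $t$, the set $\rho^{-1}(t)$ is the lift of this line. For an interval $J$ of good values, $\rho^{-1}(J)$ is therefore a flat strip on which $\rho$ is a linear coordinate.

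Choose a smooth function $\phi$ on $\R$ whose derivative is $b$-periodic, is supported in the good set, takes values in $[0,1)$, and has integral $b'$ over a period. The form $d(\phi\circ\rho)$ is smooth and has norm less than $1$. It descends to the cover $A\to S_-$ given by the cyclic group generated by $\gamma_0$. Its integral over the closed lift of $\gamma_0$ is $b'$. Its support in $A$ is compact, since it lies in the parts over $D$ of finitely many closed strips that avoid the punctures.

Apply Theorem~\ref{thm-Hall} to the union of this support and the closed lift, and push the form forward to the finite cover.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-lower}}

Suppose that $\Str(\beta(L))>K$. By \eqref{eq-loop} there is a smooth simple closed curve $\gamma$ in the interior of $S_+$, surrounding an edge of $P_+$, whose length $l$ satisfies $Kl<\len(h\gamma)$. Parametrize it by arclength. Choose $c_0>K$ with $c_0l<\len(h\gamma)$, and apply Lemma~\ref{lem-form} with $\gamma_0=h\gamma$ and $b'=c_0l$. Pull the cover back by $h$. This gives a finite cover $S'_+\to S_+$ and an embedded closed lift $\gamma'$ of $\gamma$.

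\medskip\noindent
\emph{A Lagrangian below the cobordism.} The open unit codisc bundle of $S_-$ is disjoint from $\hL$. So $\Psi$ embeds it in $T^*S_+$, and this embedding induces $h_*^{-1}$ on $\pi_1$. It lifts to an exact embedding $\Psi'$ of the open unit codisc bundle of $S'_-$ in $T^*S'_+$. Put
\[
G_0=\Psi'(\operatorname{graph}\eta).
\]
The projection $G_0\to S'_+$ is a homotopy equivalence, and $\lambda|_{G_0}$ has period $c_0l$ on the class of $\gamma'$. Choose a closed $1$-form $\zeta$ on $S'_+$ whose pull-back to $G_0$ is cohomologous to $\lambda|_{G_0}$. After adding an exact form, we may assume that $\zeta(\dot\gamma')\equiv c_0$. The fiberwise translate $G_0-\zeta$ is then exact.

Over a collar of $\partial S'_+$ the Lagrangian $G_0$ is a graph, because $\Psi$ is the identity there. It is also a graph over small neighborhoods of the punctures. Indeed, $\eta$ vanishes near the punctures, and $\Psi(Z)$ meets each fiber over $P_+$ once and transversally.

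\medskip\noindent
\emph{Lagrangians above the cobordism.} For $c\ge c_0$ consider the Lagrangian cylinder
\[
C_c=\{(\gamma(t),p):\ p\cdot\dot\gamma(t)=c\}.
\]
It lies in $\{|p|>K\}$ and over $S_+$, so it misses $\hL$ and the unit codisc bundle. Take $c_1$ so large that $\Psi$ fixes $C_{c_1}$ pointwise. Lift the family $\Psi(C_c)$, $c\in[c_0,c_1]$, to a family $C'_c\subset T^*S'_+$ in which $C'_{c_1}$ lies over $\gamma'$. Then $C'_{c_0}\cap G_0=\emptyset$. Put
\[
N_c=C'_c-\frac{c}{c_0}\zeta .
\]
The period of $\lambda$ on $C'_c$ is $cl$, so each $N_c$ is exact. All the $N_c$ agree with $\nu^*\gamma'$ outside one compact set, and
\[
N_{c_1}=\nu^*\gamma',\qquad N_{c_0}\cap(G_0-\zeta)=\emptyset.
\]
Their projections lie in a compact subset of the interior of $S'_+$.

\medskip\noindent
\emph{The contradiction.} Let $\Sigma$ be the closed surface obtained from $S'_+$ by filling the punctures and capping the boundary circles. Near the punctures and the boundary, $G_0-\zeta$ is the graph of $df$, where $f$ is the restriction of a global primitive of $\lambda$ on $G_0-\zeta$. Cut $f$ off to zero there, away from the projections of the $N_c$, and extend by the zero section. The result is a closed connected exact Lagrangian $G\subset T^*\Sigma$ disjoint from $N_{c_0}$.

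The exact isotopy $N_c$ is generated by functions on $N_c$ that are constant on each of its two ends. Extend them to Hamiltonians on $T^*\Sigma$ which, outside a compact set, are homogeneous of degree zero and locally constant near $\nu^*\gamma'$. The momentum grows at most linearly along their flow, so the flow is complete. It carries $N_{c_0}$ onto $\nu^*\gamma'$. Hence it carries $G$ to a closed exact Lagrangian disjoint from $\nu^*\gamma'$. This contradicts Theorem~\ref{thm-conormal}. \qed

\section{The upper bound}

By Theorem~\ref{thm-lower} and \eqref{eq-cost}, Theorem~\ref{thm-formula} will follow from the inequality
\[
\cost(\tau_-,\beta)\le\log^+\Str(\beta).
\]
Dilating the final configuration by $K\ge1$ divides the stretch by $K$, and undoing the dilation costs $\log K$. So it is enough to show that
\begin{equation}\label{eq-goal}
\Str(\beta)\le1\quad\Longrightarrow\quad\cost(\tau_-,\beta)=0.
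\end{equation}
We start from the final configuration and contract it as far as the taut strings allow.

\subsection{A variational problem}

Assume that $\Str(\beta)\le1$, and fix a small $\delta>0$. We first add three auxiliary points. Let $T$ be the vertex set of an equilateral triangle with center $0$ and large circumradius $R$. Extend $\beta$ to a braid $\bar\beta$ from $P_-\cup T$ to $P_+\cup T$ by keeping $T$ at rest. It is represented by the same map $h$.

The taut strings of the old edges do not change. An edge $a$ with an endpoint in $T$ has $|a|\ge R-C$, and $h(a)$ has length at most $|a|+C$, with $C$ independent of $R$. So $\Str(\bar\beta)\le e^\delta$ for large $R$. Let $\tau_0$ be $\bar\beta$ followed by the dilation by $e^\delta$. Then $\Str(\tau_0)\le1$.

\emph{For the rest of this section, $P_-$, $\cT$, $\tau_-$, $V$ and $d_-$ refer to the enlarged configuration.} We will show that
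\begin{equation}\label{eq-goal2}
\cost(\tau_-,\tau_0)=0.
\end{equation}
Undoing the dilation and forgetting $T$ then bounds the cost of $\beta$ by $\delta$. Since $\delta$ is arbitrary, \eqref{eq-goal} follows.

Next we perturb $d_-$ to make it negatively curved. Consider the Klein hyperbolic metric on a very large disc. After rescaling, it is arbitrarily close to the Euclidean metric on the convex hull of $P_-$. The completed universal cover of this disc minus $P_-$ is CAT$(-\kappa)$ for some $\kappa>0$. Its set of cone points is again $V$, and the geodesics between them lie over the convex hull of $P_-$. So for each $\eps>0$ we can choose such a space $(X^\eps,d^\eps)$ with
\[
(1-\eps)d_-\le d^\eps\le d_-\quad\text{on }V\times V.
\]
Set
\[
\cS_\eps=\{\tau\in\cT:\ d_\tau\ge d^\eps\text{ on }V\times V\},\qquad
E(\tau)=\sum_{i<j}|x_i-x_j|,
\]
where the $x_i$ are the endpoints of $\tau$. The set $\cS_\eps$ is closed and contains $\tau_0$. To check that $\tau\in\cS_\eps$, it suffices to check the inequality at the endpoints of lifted edges.

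\begin{lem}\label{lem-min}
For small $\eps$, the function $E(\tau)+\eps^{-1}\cost(\tau,\tau_0)$ has a minimizer $\tau_\eps$ on $\cS_\eps$, and $\cost(\tau_\eps,\tau_0)\le\eps E(\tau_0)$. Up to rigid motions, the $\tau_\eps$ lie in one compact subset of $\cT$. Each $\tau_\eps$ is joined to $\tau_0$ by a path along which the three auxiliary points span a triangle containing all the other points in its interior.
\end{lem}

\begin{proof}
By comparison with $\tau_0$, we need only consider those $\tau\in\cS_\eps$ for which $\cost(\tau,\tau_0)\le\eps E(\tau_0)<\delta$. The projection $X(P_-)\to\R^2$ is $1$-Lipschitz, so $|x_i-x_j|\ge(1-\eps)|x_i^--x_j^-|$ at $\tau$. Along a path from $\tau$ to $\tau_0$ of cost at most $\delta$ we therefore have
\[
e^{-\delta}(1-\eps)|x_i^--x_j^-|\le|x_i-x_j|\le e^\delta|x_i^0-x_j^0|,
\]
where the $x_i^0$ are the endpoints of $\tau_0$. For large $R$ and small $\eps$, the sides of the auxiliary triangle thus have length $(1+O(\delta))\sqrt3R$, and every other point is at distance $(1+O(\delta))R$ from each of its vertices. So the triangle stays nearly equilateral, and the other points stay near its center.

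Each $\log|x_i-x_j|$ is bounded along the path and has negative variation at most $\delta$. Hence its total variation is bounded. Normalize the position of the triangle by rigid motions. The configuration is then a smooth function of the distances to the three vertices. So the normalized path has bounded length and stays in a fixed compact part of the configuration space. This gives the compactness statement, and the existence of a minimizer follows.
\end{proof}

\subsection{Tight edges}

Fix $\tau\in\cS_\eps$, ending at $P$. We write $d_\tau$ also for the metric on all of $X(P)$. Call an edge $a$ of $P$, and each of its lifts $[v,w]$, \emph{tight} if $d^\eps(v,w)=|a|$. On each tight lift, let $F$ be the isometry onto the geodesic from $v$ to $w$ in $X^\eps$. On cone points, let $F$ be the identity of $V$.

\begin{lem}\label{lem-short}
If $y$ and $z$ lie on tight lifted edges, then $d^\eps(Fy,Fz)\le d_\tau(y,z)$.
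\end{lem}

Here $Fy$ and $Fz$ are computed on the two given edges. The lemma shows in particular that the values agree at a crossing.

\begin{proof}
Let $\tilde a$ be the edge containing $y$. Suppose that $y$ moves along an interval of $\tilde a$ and that the geodesic $[y,z]$ has no cone point in its interior, except possibly at the two extreme positions. Then $d_\tau(y,z)^2$ is a monic quadratic function of the arclength of $y$. By the CAT(0) inequality,
\begin{equation}\label{eq-convex}
y\longmapsto d^\eps(Fy,Fz)^2-d_\tau(y,z)^2
\end{equation}
is convex on the interval. So it is nonpositive if it is nonpositive at the two ends.

We first treat an arbitrary cone point $z$. By splitting $[y,z]$ at its first cone point and using $d^\eps\le d_\tau$ on $V\times V$, we may assume that $[y,z]$ has no cone point in its interior. The claim is clear if $y$ or $z$ is an endpoint of $\tilde a$. Otherwise we use induction on the planar distance from the image of $z$ to the line containing $a$; this distance takes finitely many values.

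Slide $y$ in each direction until it reaches an endpoint of $\tilde a$ or $[y,z]$ hits another cone point. In the first case the inequality holds at the extreme position because $\tau\in\cS_\eps$. In the second case, split $[y,z]$ at the cone point nearest to $y$. Its image is closer to the line of $a$ than the image of $z$, so the inequality holds by induction. Convexity of \eqref{eq-convex} now gives the claim for the original $y$.

Now let $z$ lie on a tight edge. If $[y,z]$ contains a cone point, split it there and apply the case just proved to both parts. Otherwise slide $y$ in each direction until $[y,z]$ contains a cone point, possibly $y$ itself, and use convexity again.
\end{proof}

\begin{lem}\label{lem-pointed}
Tight edges of $P$ do not cross. At every point $x\in P$ there is an open half-plane, with $x$ on its boundary, that contains none of the tight edges issuing from $x$.
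\end{lem}

\begin{proof}
Let two segments of tight lifted edges issue from a point $o$ at an angle $\theta\in(0,\pi)$. We claim that their images under $F$ make an angle smaller than $\theta$. Take points $y,z$ on them close to $o$. By Lemma~\ref{lem-short} and the CAT$(-\kappa)$ inequality, the angle between the images is at most the angle of the hyperbolic triangle with the same side lengths as the Euclidean triangle $yoz$. The latter is nondegenerate, so the hyperbolic angle is strictly smaller than $\theta$.

At a crossing, one half of the first edge makes angles $\theta$ and $\pi-\theta$ with the two halves of the second. The images of these two halves would then make an angle smaller than $\pi$. This is impossible, since together they form a geodesic.

If the second assertion failed, all the angles between consecutive tight edges at $x$ would be smaller than $\pi$. Lift these edges in order, going once around a cone point $v$ over $x$, so that the last lift is the image of the first under $m_v$. The directions of their images under $F$ are real numbers $\varphi_0,\dots,\varphi_r$ with $\varphi_r=\varphi_0+2\pi$. But the claim gives $\sum|\varphi_{i+1}-\varphi_i|<2\pi$, a contradiction.
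\end{proof}

\subsection{The minimizer}

\begin{lem}\label{lem-sides}
At $\tau_\eps$, the three sides of the auxiliary triangle are tight.
\end{lem}

\begin{proof}
For a collection of velocities $\xi=(\xi_i)$ and an edge $a=[x_i,x_j]$, put
\[
r_a(\xi)=(x_i-x_j)\cdot(\xi_i-\xi_j).
\]

\noindent\emph{Step 1. If $r_a(\xi)\le0$ for all edges, with equality for the tight ones, then $r_a(\xi)=0$ for all edges.}

Suppose not, and let $\tau(t)$ be obtained from $\tau_\eps$ by moving $x_i$ to $x_i+t\xi_i$. Every segment $[x_i,x_j]$ is a union of edges, and the derivative of its length at $t=0$ is the sum of the derivatives of their lengths. So all these derivatives are nonpositive, and at least one is negative. Hence $E$ decreases to first order, while $\cost(\tau(t),\tau_\eps)=O(t^2)$. This contradicts minimality, provided that $\tau(t)\in\cS_\eps$ for small $t>0$.

To check this, note that the signed areas of all triples of points are polynomials in $t$. So for small $t>0$ the set of edges of $\tau(t)$, and the endpoints $v,w\in V$ of their lifts, do not depend on $t$. For such an edge, $d_{\tau(t)}(v,w)=|x_i(t)-x_j(t)|$. By continuity this also holds at $t=0$. If $|x_i-x_j|>d^\eps(v,w)$, the inequality persists for small $t$. If $|x_i-x_j|=d^\eps(v,w)$, the triangle inequality shows that all the edges composing $[x_i,x_j]$ are tight. The convex function $|x_i(t)-x_j(t)|$ then has zero derivative at $t=0$, so it stays at least $d^\eps(v,w)$. Thus $\tau(t)\in\cS_\eps$.

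\medskip\noindent
\emph{Step 2. A stress and its lift.}

By Step 1 and Stiemke's theorem of the alternative, there are numbers $\omega_a$, positive on all edges that are not tight, with $\sum_a\omega_ar_a\equiv0$. In other words, $\sum_j\omega_{[x_i,x_j]}(x_i-x_j)=0$ for each $i$, where the sum is over the edges at $x_i$.

We use the Maxwell--Cremona lift of this equilibrium stress, as in \cite{Carp}. It is a continuous function $\Phi$ on $\R^2$ that vanishes outside the triangle and is affine on each component of the complement of the edges. Its gradient jumps by $\omega_a|a|\nu$ when we cross $a$ in the direction of a unit normal $\nu$. The jumps add up to zero around each $x_i$ by the equilibrium condition, and around each crossing automatically, so $\Phi$ is well defined. It has a strictly convex crease along each edge that is not tight.

\medskip\noindent
\emph{Step 3. $\Phi\le0$.}

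Otherwise the set $M$ where $\Phi$ attains its maximum is compact. Let $x\in M$ be an extreme point of its convex hull. By Lemma~\ref{lem-pointed}, whether or not $x$ belongs to the configuration, some small open half-disc centered at $x$ meets no tight edge. The function $\Phi$ is convex on this half-disc, and so on its diameter. It attains its maximum at the midpoint of the diameter, so it is constant there. Thus $x$ is not an extreme point, a contradiction.

If a side of the triangle were not tight, its strictly convex crease would make $\Phi$ positive just inside that side. This contradicts Step 3.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-formula}}

It remains to prove \eqref{eq-goal2}. By Lemma~\ref{lem-min}, after rigid motions, a sequence of minimizers $\tau_\eps$ with $\eps\to0$ converges to some $\tau\in\cT$. It satisfies
\[
\cost(\tau,\tau_0)=0,\qquad d_\tau\ge d_-.
\]
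No point crosses the auxiliary triangle along $\tau_0$ or along the path in Lemma~\ref{lem-min}. So the taut strings of its sides are the sides of $T$. By Lemma~\ref{lem-sides}, the limit triangle is congruent to $T$, and it has the same orientation. After a rigid motion we may assume that it equals $T$, with the same labels.

Let $x_i$ be any other endpoint of $\tau$. The inequality $d_\tau\ge d_-$ gives $|x_i-t|\ge|x_i^--t|$ for every $t\in T$. If $x_i\ne x_i^-$, then $T$ lies in a closed half-plane that does not contain $x_i$. This is impossible, since $x_i$ lies in the triangle. So $x_i=x_i^-$ for all $i$, and $\tau$ is a pure braid at $P_-$ with $\Str(\tau)\le1$.

The taut string of each edge now has the same endpoints as that edge and is no longer, so it is the edge itself. The mapping class of $\tau$ therefore fixes the isotopy classes of all the edges of a triangulation of the triangle with vertex set $P_-$. By the Alexander method \cite{FM}, $\tau$ is a power of the full twist. It is thus represented by a rigid rotation, and $\cost(\tau_-,\tau)=0$. Together with $\cost(\tau,\tau_0)=0$, this proves \eqref{eq-goal2}. \qed

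\section{Proofs of the applications}\label{sec-appl-proofs}

\noindent{\bf Proof of Theorem~\ref{thm-loops}:}
If a loop $\gamma$ has deck transformation $g$, then $\len(\gamma)=\lim_j d_-(v,g^jv)/j$. Hence $\len(h^k\gamma)\le\Str(\beta^k)\len(\gamma)$ for every $\gamma$. By \eqref{eq-loop}, equality holds for one of the finitely many curves $\gamma_a$. These are essential simple closed curves in the punctured sphere, since $n\ge3$.

On essential simple closed curves, $\len$ is comparable to the length in a fixed complete hyperbolic metric of finite area. For the upper bound on $\len$, recall that simple closed geodesics stay in a compact set. For the lower bound, choose $n-1$ parallel lines that separate the points of $P$ from each other. Each lies in a strip free of punctures, so $\len(\gamma)$ is at least a constant times the total geometric intersection number of $\gamma$ with these lines. The lines cut the surface into once-punctured discs. So this intersection number extends to a positive continuous homogeneous function on the nonzero measured laminations, and is comparable to hyperbolic length.

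By Nielsen--Thurston theory \cite{FLP,FM}, the hyperbolic length of $h^k\gamma$ grows with exponential rate at most $h_{\rm top}(\beta)$, and with exactly this rate for some essential simple $\gamma$. If the entropy is zero and the order is infinite, a power of $h$ is a nontrivial multitwist. The growth is then at most linear, and exactly linear for some $\gamma$. If the order is finite, the lengths are bounded. Parts A and B now follow from Theorem~\ref{thm-formula}.

For part C, the free homotopy gives a Legendrian isotopy $\mu$ from $\Lambda(P)$ to the base link of the loop. Let $L$ be a cobordism in the class of the trace of the loop. Stack a trace of $\mu$, then $k$ translates of $L$, then a trace of $\mu^{-1}$. After sliding the pieces apart, each copy of $L$ can be isotoped to a trace. So the stacked cobordism belongs to $[L_{\beta^k}]$, and
\[
\ell(\beta^k)\le k\cdot\operatorname{length}(L)+\mathrm{const}.
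\]
Divide by $k$ and use part A. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm-sample}:}
Let $\beta$ be any braid from $P_-$ to $P_+$. Suppose first that all three taut strings are straight. Then $h$ is isotopic to a map taking one triangle to the other, and it preserves orientation. Since the triangles are mirror images, $h$ transposes two of the side lengths. So $\Str(\beta)\ge\min(6/4,\,9/6)=3/2$.

Otherwise some taut string is bent. Its endpoints are distinct, so it runs along two different sides, or along at least three sides counted with repetition. Its length is at least $\min(4+6,\,3\cdot4)=10$, and $\Str(\beta)\ge10/9$.

Finally, consider the braid that pushes the vertex opposite the longest side straight across that side, followed by a rigid motion. The strings of lengths $4$ and $6$ stay straight. The string of length $9$ is bent around the vertex and has length $10$. This braid has stretch $10/9$, and part A follows from Corollary~\ref{cor-all}.

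The braid $\sigma_1\sigma_2^{-1}$ is pseudo-Anosov with dilatation $(3+\sqrt5)/2$, and $\sigma_1^2$ is a Dehn twist about an essential curve. So part B follows from Theorem~\ref{thm-loops}. \qed

\end{document}
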